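\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{enumerate}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\bS}{\boldsymbol{\Sigma}}
\newcommand{\Vf}{V_{\mathrm{fin}}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Com}{Com}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\id}{id}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{claim}{Claim}[theorem]
\newenvironment{claimproof}{\noindent{\em Proof.}}{\hfill $\rule{0.40em}{0.40em}$\par\smallskip}

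\begin{document}

\begin{abstract}
We determine the complexity of classifying Polish groups as abstract groups. Abstract isomorphism is a universal $\bS^2_1$ equivalence relation, already on the compact metrizable groups of exponent $p$ and nilpotency class $2$. In particular, two explicit such groups are isomorphic if and only if the continuum hypothesis holds. Our groups are nilpotent graph products of cyclic groups. We also show that the problem of which of these admit a Polish group topology contains the problem of which structures of size continuum have a Borel (resp. a $\bS^1_n$) copy.
\end{abstract}

\title{The Abstract Isomorphism Problem for Polish Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

\begin{definition}\label{def_N}
Fix an odd prime $p$. For a graph $\Gamma$ with edge relation $E$, we let $N(\Gamma)$ be the group presented, in the variety of groups of exponent $p$ and nilpotency class at most $2$, by:
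$$\langle \Gamma \mid ab = ba : a E b \rangle.$$
\end{definition}

We refer to $N(\Gamma)$ as the {\em nilpotent graph product} over $\Gamma$. It is the largest quotient in this variety of the usual graph product of cyclic groups of order $p$, and it is familiar in model theory from the work of Mekler \cite{mekler}. We use these groups to study the following general problem:

\begin{problem}\label{problem}
\begin{enumerate}[(1)]
\item Which abstract groups admit a Polish group topology? Which are automorphism groups of countable structures?
\item Can these groups be classified up to isomorphism of abstract groups?
\end{enumerate}
\end{problem}

By results of Dudley \cite{dudley}, Solecki \cite{solecki} and Shelah \cite{sh744, sh771}, uncountable free groups and uncountable free abelian groups have no Polish group topology. Paolini and Shelah \cite{PS} proved that a graph product of cyclic groups has one exactly when it is the direct sum of a countable graph product and finitely many groups $(\mathbb{Z}/q\mathbb{Z})^{\omega}$. See \cite{PS2} for general factor groups and \cite{HPS} for modules. The abelian groups with a compact group topology were described by Hulanicki \cite{hulanicki} and Harrison \cite{harrison}, and they are classified by countably many cardinal invariants. These results suggest that Problem \ref{problem} might have an algebraic solution, at least for groups which are compact and close to abelian.

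The topological version of Problem \ref{problem}(2) is by now understood. Topological isomorphism of Polish groups is a universal analytic equivalence relation \cite{FLR}. Following \cite{GNP}, the same was recently proved for procountable groups \cite{DDSWY}. For metrizable profinite groups the relation is bireducible with isomorphism of countable graphs \cite{KNT}. An abstract isomorphism, however, is not determined by countably many values, and so the evident upper bound in Problem \ref{problem}(2) is much higher.

\begin{definition}\label{def_sigma}
A set $P \subseteq 2^\omega$ is $\bS^2_1$ when there is a formula $\psi$ of second order arithmetic, with real parameters and a predicate for a set of reals, such that:
$$x \in P \; \Leftrightarrow \; \exists Y \subseteq 2^\omega \, \psi(x, Y).$$
This notion passes to standard Borel spaces by means of Borel embeddings into $2^\omega$. A $\Sigma^2_1$ sentence is a statement $\exists Y \subseteq 2^\omega\, \psi(Y)$ without parameters.
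\end{definition}

As in \cite{FLR}, we view Polish groups as the closed subgroups of a fixed universal Polish group, with the Effros Borel structure. Our main result says that the upper bound is attained.

\begin{theorem}\label{main_th}
Abstract isomorphism of Polish groups is a $\bS^2_1$ equivalence relation, and every $\bS^2_1$ equivalence relation on a standard Borel space is Borel reducible to it. Furthermore, the values of the reduction can be taken to be compact subgroups of $S_\infty$ which, as abstract groups, are nilpotent graph products.
\end{theorem}

Thus, every projective equivalence relation reduces to abstract isomorphism of compact metrizable groups of class $2$, and the latter relation is not projective. Also, single instances of it are independent of ZFC.

\begin{corollary}\label{cor_CH}
For every $\Sigma^2_1$ sentence $\varphi$ there are two arithmetically definable inverse sequences of finite $p$-groups such that, provably in ZFC, their limits are abstractly isomorphic if and only if $\varphi$ holds. For instance, $\varphi$ can be the continuum hypothesis, or the existence of a P-point.
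\end{corollary}

Theorem \ref{main_th} rests on our second result, which concerns Problem \ref{problem}(1). To each structure $M$ of size $\cc = 2^{\aleph_0}$ and each $1 \leq n < \omega$ we associate a graph $\Gamma_n(M)$, obtained by attaching paths, cycles and trees to $M$ (Definitions \ref{def_delta} and \ref{def_lambda}). No topology enters its definition.

\begin{theorem}\label{second_th}
Let $M$ be a structure of size $\cc$ in a finite relational language, $1 \leq n < \omega$ and $G = N(\Gamma_n(M))$. Then the following are equivalent:
\begin{enumerate}[(a)]
\item $G$ admits a Polish group topology;
\item $G$ is isomorphic to the automorphism group of a countable structure;
\item $G$ admits a compact metrizable group topology;
\item $M$ is isomorphic to a structure with universe $2^\omega$ whose relations are $\bS^1_n$.
\end{enumerate}
Furthermore, if $M'$ is another such structure in the same language, then we have $N(\Gamma_n(M)) \cong N(\Gamma_n(M'))$ if and only if $M \cong M'$.
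\end{theorem}

Hence an analogue of the theorem of \cite{PS} for nilpotent graph products would have to characterize the Borel graphs up to isomorphism, and it would have to take into account more set theory than cardinal arithmetic:

\begin{corollary}\label{cor_borel}
A graph $(X, E)$ of size $\cc$ is isomorphic to a Borel graph if and only if $N(\Gamma_1(X, E, X^2 - E))$ admits a Polish group topology.
\end{corollary}

\begin{corollary}\label{cor_L}
The group $N(\Gamma_2(\cc, <))$ admits a Polish group topology if and only if $2^\omega \subseteq L[r]$ for some real $r$. This is independent of ZFC + GCH.
\end{corollary}

The main new point is Lemma \ref{completion}. For suitable compact graphs $\Delta$, a profinite completion of $N(\Delta)$ turns out to be abstractly isomorphic to $N(\Delta)$ itself, up to an elementary abelian direct factor. So the abstract group remembers the graph and forgets its topology. The other step is Lemma \ref{borel_universal}, which proves universality for isomorphism of Borel structures.

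Several ingredients come from earlier work. The recovery of a graph from centralizers is due to Mekler \cite{mekler}, and profinite completions of his groups over countable graphs were used in \cite{KNT}. Coding quantifiers over reals by trees of finite height follows Kuske, Liu and Lohrey \cite{KLL}, who proved, improving on \cite{HKMN}, that isomorphism of $\omega$-automatic trees is not analytical. Finkel and Todor\v{c}evi\'c \cite{FT} obtained independence results for isomorphism of definable structures built from quotients of $\mathcal{P}(\omega)$, including nilpotent groups, but their groups do not come with Polish topologies. Lemma \ref{borel_universal} is an analogue, one type higher, of the theorem of \cite{FFHKMM} on $\Sigma^1_1$ equivalence relations on $\omega$. Its proof adapts the familiar device of turning branches of a tree into isomorphisms by letting the levels generate groups.

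We leave open the complexity of abstract isomorphism of abelian Polish groups.

\section{Preliminaries}

\begin{notation}
\begin{enumerate}[(1)]
\item $\F$ is the field with $p$ elements, and all vector spaces are over $\F$. Between groups, $\cong$ always denotes abstract isomorphism.
\item Graphs are symmetric and irreflexive, and $E(x)$ is the set of neighbours of $x$. A leaf is a vertex of degree one. A graph is square-free if any two distinct vertices have at most one common neighbour.
\item A coloured graph is a graph together with a map from its vertices onto a finite subset of $\omega$. Isomorphisms of coloured graphs preserve colours.
\item A Stone space is a compact metrizable zero-dimensional space. A (coloured) graph is compact if its vertex set is a Stone space, its edge relation is closed, and its colour classes are clopen. It is Borel if its vertex set is a standard Borel space and its edge relation and colour classes are Borel.
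\end{enumerate}
\end{notation}

Besides the closure properties of the projective classes \cite[37.1]{kechris} and the Borel isomorphism theorem \cite[15.6]{kechris}, we need the following two classical results.

\begin{fact}[{\cite[18.10 and 29.19]{kechris}}]\label{dst_fact}
Let $X$ and $Y$ be standard Borel spaces and let $B \subseteq X \times Y$ be Borel.
\begin{enumerate}[(1)]
\item If every section $B_x$ is countable, then $\{ x : B_x \neq \emptyset \}$ is Borel.
\item The set $\{ x : B_x \text{ is uncountable} \}$ is $\bS^1_1$.
\end{enumerate}
\end{fact}

Given an alternating bilinear map $\beta : V \times V \rightarrow W$, we denote by $V \times_\beta W$ the group on $V \times W$ with multiplication:
$$(v, w)(v', w') = (v + v', \, w + w' + \tfrac{1}{2}\beta(v, v')).$$
It has exponent $p$ and class at most $2$, and the commutator of $(v, w)$ and $(v', w')$ is $(0, \beta(v, v'))$.

\begin{observation}\label{obs_baer}
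Suppose that the vertices of the graph $\Gamma$ form a basis of $V$, and that the kernel of the map $\bigwedge^2 V \rightarrow W$ induced by $\beta$ is spanned by $\{ a \wedge b : a E b \}$. Let $W_0$ be the image of this map and $W = W_0 \oplus W_1$. Then $V \times_\beta W_0 \cong N(\Gamma)$, and so $V \times_\beta W \cong N(\Gamma) \times W_1$.
\end{observation}

\begin{proof}
The map $a \mapsto (a, 0)$ extends to a homomorphism from $N(\Gamma)$ onto $V \times_\beta W_0$. Order $\Gamma$ linearly. Each element of $N(\Gamma)$ is a finite product $\prod a^{i_a} \prod [a, b]^{j_{ab}}$ with exponents in $\F$, the second product being over non-adjacent pairs $a < b$. For these pairs the vectors $\beta(a, b)$ are linearly independent. So the element is in the kernel only if all the exponents vanish.
\end{proof}

\begin{definition}
Let $H$ be a group of exponent $p$ and class at most $2$. The graph $\Com(H)$ has as vertices the lines (one-dimensional subspaces) of $H/Z(H)$. Two distinct lines are adjacent when their preimages in $H$ commute elementwise.
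\end{definition}

\begin{proposition}\label{prop_com}
Let $\Delta$ be a square-free graph with no triangles and at least two isolated vertices, and let $H = N(\Delta) \times \F^\omega$. Then sending each vertex to the line it spans identifies $\Delta$ with an induced subgraph of $\Com(H)$, and every induced cycle of $\Com(H)$ of length at least $4$ is contained in $\Delta$.
\end{proposition}

\begin{proof}
Let $V$ be the vector space with basis $\Delta$. By Observation \ref{obs_baer}, two elements of $H$ with images $u, v \in V$ commute if and only if:
\begin{equation}\label{eq_com}
u_a v_b = u_b v_a \text{ for all non-adjacent } a, b \in \Delta.
\end{equation}
In this case we say that $u$ and $v$ commute. Let $C(v)$ be the space of vectors commuting with $v$.

Suppose that $S = \{ a : v_a \neq 0 \}$ has at least two elements. Let $S'$ be the set of vertices adjacent to all of $S$, so that $|S'| \leq 1$. Let $S_1, ..., S_k$ be the connected components of the complement of the graph induced on $S$. By (\ref{eq_com}), every $u \in C(v)$ vanishes outside $S \cup S'$ and is proportional to $v$ on each $S_i$. Hence $\dim C(v) \leq k + |S'|$. Adding to $S'$ one vertex from each $S_i$ gives a complete graph, and so $k + |S'| \leq 2$. Thus $C(v)$ is spanned by $v$ and at most one other vector, and any two of its elements commute.

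It follows that if $v \neq 0$ and $C(v)$ contains two non-commuting vectors, then $v$ is a multiple of a vertex. Two isolated vertices do not commute, and no vertex is adjacent to all the others. So $C(v) = V$ only for $v = 0$, that is, $H/Z(H) = V$. The first assertion now follows from (\ref{eq_com}). For the second, notice that each member of an induced cycle of length at least $4$ has two distinct non-adjacent neighbours.
\end{proof}

We now define the graphs of Theorem \ref{second_th}, in two steps.

\begin{definition}\label{def_delta}
A coloured graph $\Lambda$ is admissible if it is bipartite, square-free and of size at most $\cc$. For such $\Lambda$, the (uncoloured) graph $\Delta(\Lambda)$ is obtained from $\Lambda$ by adding:
\begin{enumerate}[(a)]
\item for each $x \in \Lambda$ of colour $j$, two cycles of length $2j + 5$ through $x$, whose other vertices are new and all distinct;
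\item for each $x \in \Lambda$, $\cc$ new leaves adjacent to $x$;
\item $\cc$ new isolated vertices.
\end{enumerate}
The graph $\Gamma(\Lambda)$ is obtained from $\Delta(\Lambda)$ by adding $\cc$ further vertices, each adjacent to every other vertex of $\Gamma(\Lambda)$.
\end{definition}

\begin{observation}\label{obs_delta}
Every cycle of $\Delta(\Lambda)$ is a cycle of $\Lambda$ or one of those added in (a). So the latter are its only odd cycles, and $\Delta(\Lambda)$ is square-free and has no triangles. Also, as $\F^\omega$ has dimension $\cc$, we have $N(\Gamma(\Lambda)) \cong N(\Delta(\Lambda)) \times \F^\omega$.
\end{observation}

\begin{definition}\label{def_trees}
We define rooted trees $A_n$ and $B_n$ by induction on $1 \leq n < \omega$:
\begin{enumerate}[(a)]
\item $A_1$ consists of a root with $\cc$ children, and $B_1$ of a root with $\aleph_0$ children;
\item in $A_{n+1}$ the children of the root are the roots of $\cc$ copies of $A_n$ and $\cc$ copies of $B_n$;
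\item in $B_{n+1}$ the children of the root are the roots of $\cc$ copies of $A_n$.
\end{enumerate}
\end{definition}

By induction, $A_n$ and $B_n$ are not isomorphic.

\begin{definition}\label{def_lambda}
Let $M = (M, R_1, ..., R_\ell)$ have size $\cc$, with $R_i$ of arity $k_i \geq 1$. The graph $\Lambda_n(M)$ consists of the set $M$ and, for each $1 \leq i \leq \ell$ and $\bar{a} \in M^{k_i}$, of:
\begin{enumerate}[(a)]
\item a new tree $T(i, \bar{a})$, which is a copy of $A_n$ if $\bar{a} \in R_i$, and of $B_n$ otherwise;
\item for each $1 \leq j \leq k_i$, a path of length $3$ from the root of $T(i, \bar{a})$ to $a_j$, with two new inner vertices.
\end{enumerate}
The elements of $M$ form one colour class. A vertex in (a) is coloured by $i$ and its distance from the root, and an inner vertex in (b) by $i$, $j$ and its position on the path. These colours are numbered in a way depending only on $n$ and the language. We let $\Gamma_n(M) = \Gamma(\Lambda_n(M))$.
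\end{definition}

Every cycle of $\Lambda_n(M)$ is the union of an even number of paths from (b). Hence $\Lambda_n(M)$ is admissible, and the definition makes sense.

\section{Negative Side}

Here we prove that (a) implies (d) in Theorem \ref{second_th}, and that the group determines the structure. Lemma \ref{neg1} goes from the group to the coloured graph, and Lemma \ref{neg2} from the coloured graph to the structure.

\begin{lemma}\label{neg1}
Let $\Lambda$ and $\Lambda'$ be admissible.
\begin{enumerate}[(1)]
\item If $N(\Gamma(\Lambda)) \cong N(\Gamma(\Lambda'))$, then $\Lambda \cong \Lambda'$.
\item If $N(\Gamma(\Lambda))$ admits a Polish group topology, then $\Lambda$ is isomorphic to a Borel coloured graph.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $H = N(\Gamma(\Lambda))$. By Proposition \ref{prop_com} and Observation \ref{obs_delta}, $\Lambda$ is an induced subgraph of $\Com(H)$, and the induced cycles of $\Com(H)$ of odd length at least $5$ are exactly those of Definition \ref{def_delta}(a). Hence:
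\begin{enumerate}[$(*)$]
\item a vertex of $\Com(H)$ is a vertex of $\Lambda$ of colour $j$ if and only if it lies on two distinct induced cycles of $\Com(H)$ of length $2j + 5$.
\end{enumerate}
This proves (1).

Suppose now that $H$ is Polish. Then $Z(H)$ is closed, $V = H/Z(H)$ is a Polish group, and commutation is a closed relation on $V$. Represent each line by its least non-zero element in a fixed Borel linear order of $V$. Then $\Com(H)$ becomes a Borel graph. Consider the set of triples consisting of a vertex and enumerations of two distinct induced cycles of length $2j + 5$ through it. This set is Borel, and each vertex is the first coordinate of only finitely many triples. By $(*)$ and Fact \ref{dst_fact}(1), each colour class of $\Lambda$ is a Borel subset of $\Com(H)$. This proves (2).
\end{proof}

\begin{lemma}\label{neg2}
Let $M$ and $M'$ be as in Theorem \ref{second_th}.
\begin{enumerate}[(1)]
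\item If $\Lambda_n(M) \cong \Lambda_n(M')$, then $M \cong M'$.
\item If $\Lambda_n(M)$ is isomorphic to a Borel coloured graph, then $M$ is isomorphic to a structure on $2^\omega$ with $\bS^1_n$ relations.
\end{enumerate}
\end{lemma}

\begin{proof}
An isomorphism $\theta: \Lambda_n(M) \rightarrow \Lambda_n(M')$ preserves colours. So it maps $M$ onto $M'$ and each rooted tree $T(i, \bar{a})$ onto $T(i, \theta(\bar{a}))$. Since $A_n \not\cong B_n$, we get (1).

For (2) we may assume that $\Lambda_n(M)$ is itself Borel. Then $M$ is an uncountable standard Borel space, and so it suffices to show that each $R_i$ is $\bS^1_n$. Fix $i$. For $0 \leq m \leq n$, let $D_m$ be the set of vertices of the trees $T(i, \bar{a})$ at distance $n - m$ from the root. This is a colour class, and so it is Borel. For $m \geq 1$ the subtree starting at a vertex of $D_m$ is a copy of $A_m$ or of $B_m$. Let $P_m \subseteq D_m$ be the set where the first case occurs.

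A vertex of $D_1$ is in $P_1$ if and only if it has uncountably many neighbours in $D_0$. So $P_1$ is $\bS^1_1$, by Fact \ref{dst_fact}(2). A vertex of $D_{m+1}$ is in $P_{m+1}$ if and only if it has a neighbour in $D_m - P_m$. So, by induction, $P_m$ is $\bS^1_m$. Finally, $\bar{a} \in R_i$ if and only if some vertex of $P_n$ is joined to each $a_j$ by a path of length $3$ whose inner vertices have the colours assigned to $(i, j)$. Hence $R_i$ is $\bS^1_n$.
\end{proof}

\section{Positive Side}

We now construct compact topologies. Lemma \ref{completion} does this starting from a compact graph, and Lemma \ref{lemma_trees} provides the compact graphs.

\begin{notation}\label{not_measures}
Let $X$ be a Stone space and $C(X)$ the countable vector space of locally constant functions $X \rightarrow \F$. Let $V = \Hom(C(X), \F)$, with the topology of pointwise convergence. For $\mu \in V$, $x \in X$ and clopen $U \subseteq X$:
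\begin{enumerate}[(1)]
\item $\delta_x \in V$ is evaluation at $x$, and $\Vf$ is the span of $\{ \delta_y : y \in X \}$;
\item $\mu|U \in V$ is the functional $f \mapsto \mu(1_U f)$;
\item $\supp(\mu)$ is the set of $y \in X$ such that $\mu|U' \neq 0$ for every clopen $U' \ni y$;
\item $J_x$ is the subspace $\{ \nu \in V : x \notin \supp(\nu) \}$.
\end{enumerate}
\end{notation}

\begin{observation}\label{obs_supp}
\begin{enumerate}[(1)]
\item If $f \in C(X)$ vanishes on $\supp(\mu)$, then $\mu(f) = 0$.
\item The $\delta_x$ are linearly independent, and $\mu \in \Vf$ if and only if $\supp(\mu)$ is finite.
\item If $\supp(\mu) \subseteq K \cup Y$, with $K$ closed and $Y$ finite, then there is $\mu'$ such that $\supp(\mu') \subseteq K$ and $\mu - \mu' \in \Vf$.
\end{enumerate}
\end{observation}

\begin{proof}
For (1), use compactness to partition the clopen set $\{ f \neq 0 \}$ into finitely many clopen sets $U$ with $\mu|U = 0$. Item (2) follows from (1), since clopen sets separate points. For (3), choose a clopen $U \supseteq K$ disjoint from $Y - K$ and let $\mu' = \mu|U$.
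\end{proof}

\begin{definition}\label{def_completion}
Let $\Delta = (X, E)$ be a compact graph and $V$ as above. Let $\mathcal{A}$ be the space of $f \in C(X \times X) = C(X) \otimes C(X)$ which vanish on $E$ and satisfy $f(x, y) = -f(y, x)$. Let $W = \Hom(\mathcal{A}, \F)$, with the topology of pointwise convergence, and let $\beta(\mu, \nu) \in W$ be the restriction of $\mu \otimes \nu$ to $\mathcal{A}$. We define $\widehat{N}(\Delta) = V \times_\beta W$.
\end{definition}

The map $\beta$ is continuous and, as $p$ is odd, alternating. So $\widehat{N}(\Delta)$ is a compact metrizable group.

\begin{lemma}\label{completion}
Let $\Delta = (X, E)$ be a compact graph such that:
\begin{enumerate}[(a)]
\item $\Delta$ is square-free;
\item every vertex of infinite degree is adjacent to $\cc$ leaves;
\item $\Delta$ has $\cc$ vertices of degree zero.
\end{enumerate}
Then $\widehat{N}(\Delta) \times \F^\omega \cong N(\Delta) \times \F^\omega$.
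\end{lemma}

\begin{proof}
All tensor products below are algebraic. We view $V \otimes V$ as a space of functionals on $C(X \times X)$, and $\bigwedge^2 V$ as a subspace of $V \otimes V$, with $\mu \wedge \nu = \mu \otimes \nu - \nu \otimes \mu$. Let $\mathcal{R}$ be the kernel of the map $\bigwedge^2 V \rightarrow W$ induced by $\beta$. The elements of $\bigwedge^2 V$ vanish on symmetric functions, and $E$ is symmetric. So $t \in \bigwedge^2 V$ is in $\mathcal{R}$ if and only if $t(f) = 0$ for every $f \in C(X \times X)$ vanishing on $E$. For $x \in X$ let:
$$V_x = \{ \mu \in V : \supp(\mu) \subseteq E(x) \}.$$
We compute $\mathcal{R}$ in three steps.

\begin{claim}\label{claim1}
If $t \in \mathcal{R}$ and the linear map $\phi : V \rightarrow \F$ vanishes on $J_x$, then $(\phi \otimes \id)(t) \in V_x$.
\end{claim}

\begin{claimproof}
Write $t = \sum_i \mu_i \otimes \nu_i$ and let $y \notin E(x)$. As $E$ is closed, there are clopen $U \ni x$ and $U' \ni y$ with $(U \times U') \cap E = \emptyset$. Then $t(1_{U \times U'} f) = 0$ for all $f$, that is, $\sum_i (\mu_i|U) \otimes (\nu_i|U') = 0$. Since $\mu_i - \mu_i|U \in J_x$, applying $\phi \otimes \id$ gives $(\sum_i \phi(\mu_i) \nu_i)|U' = 0$. So $y$ is not in the support of $(\phi \otimes \id)(t)$.
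\end{claimproof}

\begin{claim}\label{claim2}
$\mathcal{R} \subseteq \Vf \wedge V$.
\end{claim}

\begin{claimproof}
Let $t \in \mathcal{R}$. Choose a finite-dimensional $T \leq V$ with $t \in \bigwedge^2 T$, and let $T_0 = T \cap \Vf$. Let $\Phi$ be the set of $\phi \in T^*$ which vanish on $T \cap J_x$ for infinitely many $x \in X$.

If $\mu \in T - T_0$, then $\supp(\mu)$ is infinite, and for each $x \in \supp(\mu)$ some $\phi \in T^*$ vanishes on $T \cap J_x$ but not on $\mu$. As $T^*$ is finite, one $\phi$ serves for infinitely many $x$. Hence the common kernel of $\Phi$ is contained in $T_0$. Equivalently, the span of $\Phi$ contains the annihilator $T_0^\perp$.

A functional on $T$ which vanishes on $T \cap J_x$ extends to a functional on $V$ which vanishes on $J_x$. So if $\phi \in \Phi$, then by Claim \ref{claim1} we have $(\phi \otimes \id)(t) \in V_x \cap V_{x'}$ for some $x \neq x'$. By (a), the support of this vector has at most one point, and so the vector is in $T_0$. It follows that $(\phi \otimes \phi')(t) = 0$ for all $\phi, \phi' \in T_0^\perp$. Thus $t$ is in the kernel of $\bigwedge^2 T \rightarrow \bigwedge^2 (T/T_0)$, which is $T_0 \wedge T$.
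\end{claimproof}

\begin{claim}\label{claim3}
$\mathcal{R} = \sum_{y \in X} \delta_y \wedge V_y$.
\end{claim}

\begin{claimproof}
If $f$ vanishes on $E$, then $f(y, \cdot)$ and $f(\cdot, y)$ vanish on $E(y)$. So the inclusion $\supseteq$ follows from Observation \ref{obs_supp}(1).

Conversely, let $t \in \mathcal{R}$. By Claim \ref{claim2} we can write $t = \sum_{y \in Y} \delta_y \wedge \mu_y$, with $Y \subseteq X$ finite. Let $x \notin Y$ and let $\phi$ be any functional vanishing on $J_x$. Then $\phi(\delta_y) = 0$ for $y \in Y$, and so by Claim \ref{claim1}:
$$-\sum_{y \in Y} \phi(\mu_y) \delta_y = (\phi \otimes \id)(t) \in V_x.$$
Hence $\phi(\mu_y) = 0$ whenever $y \notin E(x)$. As $\phi$ was arbitrary, $\mu_y \in J_x$ for such $y$. This shows that $\supp(\mu_y) \subseteq E(y) \cup Y$ for all $y \in Y$.

By Observation \ref{obs_supp}(3), after subtracting from $t$ an element of $\sum_y \delta_y \wedge V_y$ we may assume that $t$ is a finite sum $\sum c_{xy} \, \delta_x \otimes \delta_y$. If $(x, y) \notin E$, then $(x, y)$ has a clopen neighbourhood which misses $E$ and the other pairs occurring in the sum. Evaluating $t$ on its characteristic function gives $c_{xy} = 0$. So $t$ is a linear combination of vectors $\delta_x \wedge \delta_y$ with $x E y$.
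\end{claimproof}

Next, notice that the spaces $V_y$ are independent modulo $\Vf$. Indeed, suppose that $\mu_1 + \cdots + \mu_k \in \Vf$, with $\mu_i \in V_{y_i}$ and the $y_i$ distinct. Then all but finitely many points of $\supp(\mu_i)$ lie in $\bigcup_{j \neq i} (E(y_i) \cap E(y_j))$. This set is finite by (a), and so $\mu_i \in \Vf$.

For each $y \in X$, extend the basis $\{ \delta_x : x \in E(y) \}$ of $V_y \cap \Vf$ to a basis of $V_y$ by adding a set $\mathcal{B}_y$. Notice that $\mathcal{B}_y = \emptyset$ when $E(y)$ is finite. By the previous paragraph, there is a basis of $V$ which is a disjoint union:
$$\Delta' = \{ \delta_x : x \in X \} \cup \bigcup_{y \in X} \mathcal{B}_y \cup \mathcal{B}_*.$$
Make $\Delta'$ into a graph by joining $\delta_x$ to $\delta_y$ when $x E y$, and $\delta_y$ to each element of $\mathcal{B}_y$. By Claim \ref{claim3} and Observation \ref{obs_baer}, $\widehat{N}(\Delta) \cong N(\Delta') \times W_1$ for some $W_1 \leq W$.

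Now $V$ and $W$ have size at most $\cc$. So $\Delta'$ arises from $\Delta$ by adding at most $\cc$ leaves at each vertex of infinite degree, and at most $\cc$ vertices of degree zero. By (b) and (c) we get $\Delta' \cong \Delta$. Since $W_1 \times \F^\omega \cong \F^\omega$, the lemma follows.
\end{proof}

The case $n = 1$ of the next lemma is a classical argument of Hurewicz (cf. \cite[27.5]{kechris}).

\begin{lemma}\label{lemma_trees}
Let $Z_0$ be a Stone space and let $P \subseteq Z_0$ be $\bS^1_n$. Then there are Stone spaces and continuous maps $Z_0 \leftarrow Z_1 \leftarrow \cdots \leftarrow Z_n$ with the following property. Taking as children of a point its preimages, the tree with root $z \in Z_0$ is isomorphic to $A_n$ if $z \in P$, and to $B_n$ otherwise.
\end{lemma}

\begin{proof}
By induction on $n$. For $n = 1$, let $P$ be the projection of the closed set $C \subseteq Z_0 \times \omega^\omega$. The space $\omega^\omega \times 2^\omega$ is homeomorphic to $\omega^\omega$, and so we can identify it with the co-countable set $Y \subseteq 2^\omega$ of sequences with infinitely many ones. Choose a closed $K \subseteq Z_0 \times 2^\omega$ with $K \cap (Z_0 \times Y) = C \times 2^\omega$. The section $K_z$ has size $\cc$ if $z \in P$, and it is countable otherwise. Let $Z_1$ be the disjoint union of $K$ and $Z_0 \times (\omega + 1)$, with the projection onto $Z_0$.

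Let now $P$ be $\bS^1_{n+1}$, say $P = \{ z : \exists y \in 2^\omega \, (z, y) \notin Q \}$ with $Q$ in $\bS^1_n$. Let $Z_1 = Z_0 \times 2^\omega \times 2^\omega \times \{ 0, 1 \}$, with the projection onto $Z_0$, and:
$$Q' = \{ (z, y, y', i) \in Z_1 : i = 0 \text{ or } (z, y) \in Q \}.$$
Every $z \in Z_0$ has $\cc$ preimages in $Q'$. It has $\cc$ preimages outside $Q'$ if $z \in P$, and none otherwise. So it suffices to apply the inductive hypothesis to $Q' \subseteq Z_1$.
\end{proof}

\begin{lemma}\label{positive}
For $1 \leq i \leq \ell$, let $R_i \subseteq 2^\omega \times (2^\omega)^{k_i}$ be $\bS^1_n$, and for $z \in 2^\omega$ let $M_z = (2^\omega, (R_1)_z, ..., (R_\ell)_z)$. Then there is a Borel map $z \mapsto G_z$ such that $G_z$ is a compact subgroup of $S_\infty$ and $G_z \cong N(\Gamma_n(M_z))$.
\end{lemma}

\begin{proof}
We first give the disjoint union of the graphs $\Delta(\Lambda_n(M_z))$ the structure of a compact graph $(X, E)$, in such a way that the index $z$ is a continuous function on $X$. The space $X$ is the topological sum of the following finitely many Stone spaces:
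\begin{enumerate}[(i)]
\item $2^\omega \times 2^\omega$, for the elements of the structures $M_z$;
\item for each $i$, the spaces $Z^i_0, ..., Z^i_n$ given by Lemma \ref{lemma_trees} for $R_i \subseteq Z^i_0 = 2^\omega \times (2^\omega)^{k_i}$, for the trees;
\item for each $i$, $2k_i$ copies of $Z^i_0$, for the inner vertices of the paths;
\item for each space $Z$ in (i)-(iii), which is a colour class, finitely many copies of $Z$ for the attached cycles, and $Z \times 2^\omega$ for the attached leaves;
\item $2^\omega \times 2^\omega$, for the vertices of degree zero.
\end{enumerate}
The relation $E$ is a finite union of graphs of continuous maps between distinct summands and of their converses, and so it is closed. Thus the fibre $\Delta_z = (X_z, E_z)$ over $z$ is a compact graph isomorphic to $\Delta(\Lambda_n(M_z))$. It satisfies the hypotheses of Lemma \ref{completion}, and so by Observation \ref{obs_delta}:
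$$\widehat{N}(\Delta_z) \times \F^\omega \cong N(\Gamma_n(M_z)).$$

It remains to represent these compact groups in $S_\infty$ in a Borel way. Embed $X$ into $2^\omega$. For $k < \omega$, let $X_{z, k} \subseteq 2^k$ and $E_{z, k} \subseteq 2^k \times 2^k$ be the images of $X_z$ and $E_z$ under restriction. By compactness, the set of $z$ for which a given string is in $X_{z, k}$ (resp. a given pair is in $E_{z, k}$) is closed. So these finite sets are Borel functions of $z$.

Carry out Definition \ref{def_completion} using only the functions which depend on the first $k$ coordinates, and multiply the result by $\F^k$. This gives a finite group $G_{z, k}$ determined by $(X_{z, k}, E_{z, k})$. The restriction maps $G_{z, k+1} \rightarrow G_{z, k}$ are onto, and the inverse limit is $\widehat{N}(\Delta_z) \times \F^\omega$. Let the limit act by translation on the disjoint union of the $G_{z, k}$, identified with $\omega$ by listing these groups one after another, and let $G_z$ be its image in $S_\infty$. The action is faithful and continuous. Whether $G_z$ meets a given basic open set depends on finitely many of the pairs $(X_{z, k}, E_{z, k})$. Hence $z \mapsto G_z$ is Borel.
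\end{proof}

\begin{proof}[Proof of Theorem \ref{second_th}]
If (d) holds, then by Lemma \ref{positive}, applied to a constant family, $G$ is isomorphic to a compact subgroup of $S_\infty$. This gives (c). It also gives (b), as the closed subgroups of $S_\infty$ are the automorphism groups of structures on $\omega$ \cite[Section 1.5]{BK}. Each of (b) and (c) implies (a), and (a) implies (d) by Lemmas \ref{neg1}(2) and \ref{neg2}(2). In the last assertion one direction is clear from the construction, and the other is given by Lemmas \ref{neg1}(1) and \ref{neg2}(1).
\end{proof}

\begin{proof}[Proof of Corollaries \ref{cor_borel} and \ref{cor_L}]
The first follows from Theorem \ref{second_th} and Souslin's theorem. For the second, Theorem \ref{second_th} shows that the group admits a Polish group topology if and only if $2^\omega$ has a $\bS^1_2$ well-ordering of type $\cc$. If $2^\omega \subseteq L[r]$, then the canonical well-ordering of the reals of $L[r]$ is such an ordering. Conversely, by Mansfield's theorem \cite{mansfield}, if $2^\omega$ has a $\bS^1_2$ well-ordering, then $2^\omega \subseteq L[r]$ for some real $r$. This condition holds in $L$ and fails after adding $\aleph_1$ Cohen reals to $L$, and both models satisfy GCH.
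\end{proof}

\section{Universality}

In this section we prove Theorem \ref{main_th} and Corollary \ref{cor_CH}. In view of Lemma \ref{positive}, what is missing is a reduction to isomorphism of Borel structures.

\begin{observation}\label{normal_form}
Let $\sim$ be a $\bS^2_1$ binary relation on $2^\omega$. Then there are $1 \leq m < \omega$ and a Borel set $D$ such that $x \sim y$ if and only if there is $f : 2^\omega \rightarrow 2^\omega$ with:
\begin{equation}\label{eq_witness}
(x, y, t_1, ..., t_m, f(t_1), ..., f(t_m)) \in D \text{ for all } t_1, ..., t_m \text{ in the domain of } f.
\end{equation}
If $\sim$ is defined without parameters, then $D$ can be taken to be arithmetical.
\end{observation}

\begin{proof}
Coding natural numbers as reals, we view $\psi$ in Definition \ref{def_sigma} as a first order formula over $2^\omega$, built from $Y$ and from relations which are arithmetical in the parameters. Replace $Y$ by its characteristic function and Skolemize. We obtain the assertion that finitely many functions $f_i$ satisfy a universal formula. Merge them into one unary function by writing $f_i(\bar{u}) = f(\langle i, \bar{u} \rangle)$, for a recursive coding of tuples. Finally, for each subterm $f(\tau)$, introduce a new universally quantified variable $t$, write $f(t)$ for $f(\tau)$, and add the hypothesis $t = \tau$. After finitely many such steps $f$ is applied only to these variables.
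\end{proof}

We call a total function satisfying (\ref{eq_witness}) a {\em witness} for $(x, y)$, and a function with countable domain satisfying (\ref{eq_witness}) a {\em partial witness} for $(x, y)$.

\begin{lemma}\label{borel_universal}
Let $\sim$ be a $\bS^2_1$ equivalence relation on $2^\omega$. Then there are Borel sets $R_1, ..., R_4$ such that the structures $M_x = (2^\omega, (R_1)_x, ..., (R_4)_x)$ satisfy:
$$x \sim y \; \Leftrightarrow \; M_x \cong M_y.$$
If $\sim$ is defined without parameters, then the $R_i$ can be taken to be arithmetical.
\end{lemma}

\begin{proof}
Fix $D$ as in Observation \ref{normal_form}. Let $I = (2^\omega)^\omega$, and for $a, b \in I$ write $a \leq b$ if $\ran(a) \subseteq \ran(b)$. Every countable subset of $I$ has an upper bound.

For $a \in I$ we define a directed multigraph $Q_a$ with vertex set $2^\omega$. Its edges from $u$ to $v$ are the triples $(u, v, g)$ such that $g$ is a partial witness for $(u, v)$ with domain $\ran(a)$. A {\em path} in $Q_a$ is a finite, possibly empty, sequence of consecutive edges and formal inverses of edges. It is {\em reduced} if no edge stands next to its own inverse. Under concatenation followed by cancellation, the reduced paths form the free groupoid on $Q_a$. If $a \leq b$, then restricting partial witnesses to $\ran(a)$ induces a homomorphism $r^b_a$ from the groupoid of $Q_b$ to that of $Q_a$. It fixes the vertices and it does not increase the length of paths.

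For $x \in 2^\omega$ we let:
$$S_x = \{ (a, w) : a \in I \text{ and } w \text{ is a reduced path in } Q_a \text{ starting at } x \}.$$
The {\em label} of $(a, w) \in S_x$ is the pair $(a, v)$, where $v$ is the endpoint of $w$. We let $\rho_x$ be the binary relation on $S_x$ consisting of the pairs $((b, w), (a, r^b_a(w)))$ with $a \leq b$.

\begin{claim}\label{claim_groupoid}
$x \sim y$ if and only if there is a bijection $S_y \rightarrow S_x$ which preserves labels and maps $\rho_y$ onto $\rho_x$.
\end{claim}

\begin{claimproof}
Suppose that $f$ is a witness for $(x, y)$, and let $e_a$ be the edge $(x, y, f \restriction \ran(a))$ of $Q_a$. Using the product of the groupoid, $(a, w) \mapsto (a, e_a w)$ is a bijection $S_y \rightarrow S_x$ which preserves labels. It maps $\rho_y$ onto $\rho_x$, because $r^b_a(e_b w) = e_a r^b_a(w)$.

Conversely, suppose that we are given such a bijection, and let $(a, w_a)$ be the image of $(a, \emptyset) \in S_y$. Then $w_a$ is a reduced path from $x$ to $y$ in $Q_a$, and $w_a = r^b_a(w_b)$ whenever $a \leq b$. So the length of $w_a$ is a non-decreasing function of $a$. As countable subsets of $I$ have upper bounds, this function is bounded. Let it attain its maximum $k$ at $a_*$.

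If $a_* \leq a \leq b$, then no cancellation occurs in computing $r^b_a(w_b)$, and so the $i$-th edge of $w_b$ restricts to the $i$-th edge of $w_a$. Hence, for $a \geq a_*$, the vertices $x = u_0, u_1, ..., u_k = y$ visited by $w_a$ do not depend on $a$, and neither do the directions of its edges. Fix $1 \leq i \leq k$. Since $I$ is directed, the partial witnesses carried by the $i$-th edges of the paths $w_a$, for $a \geq a_*$, are pairwise compatible. Every finite set of reals is contained in the domain of one of them. So their union is a witness for $(u_{i-1}, u_i)$ or for $(u_i, u_{i-1})$. As $\sim$ is an equivalence relation, $x \sim y$.
\end{claimproof}

We now code $S_x$ as a structure on $2^\omega$. Represent a function $g$ with domain $\ran(a)$ by $g \circ a \in I$. Then all the $S_x$ are subsets of the space $S$ of pairs $(a, w)$, where $a \in I$ and $w$ is a finite sequence from $2^\omega \times 2^\omega \times I \times \{ 1, -1 \}$. This space is a countable sum of Cantor spaces. By a recursive coding, identify the disjoint union of $S$ and $\omega$ with a subset of $2^\omega$ whose complement has size $\cc$. Identify also the set $I \times 2^\omega$ of labels with $2^\omega$. The relations of $M_x$ are:
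\begin{enumerate}[(1)]
\item the set $S_x$;
\item the relation $\rho_x$;
\item the usual order on the copy of $\omega$;
\item the set of $(s, j) \in S_x \times \omega$ such that the $j$-th digit of the label of $s$ is $1$.
\end{enumerate}
These are defined from $x$ and $D$ using only quantifiers over natural numbers. So the sets $R_i$ are Borel, and they are arithmetical if $D$ is.

An isomorphism $M_y \rightarrow M_x$ fixes $\omega$ pointwise by (3), and so it restricts to a bijection as in Claim \ref{claim_groupoid}. Conversely, such a bijection extends to an isomorphism, since the complements of $S_x \cup \omega$ and $S_y \cup \omega$ both have size $\cc$ and take part in no relation.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main_th}]
Fix a Borel isomorphism between the universal Polish group and $2^\omega$. Multiplication and membership in a closed subgroup are Borel relations. So ``$Y$ codes the graph of an isomorphism from $G$ onto $H$'' is expressed by a formula as in Definition \ref{def_sigma}, and abstract isomorphism is $\bS^2_1$.

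Let now $\sim$ be a $\bS^2_1$ equivalence relation on a standard Borel space. Embedding the space into $2^\omega$ and extending $\sim$ by equality, we may assume that the space is $2^\omega$. Let $M_x$ be as in Lemma \ref{borel_universal}, and let $x \mapsto G_x$ be the Borel map given by Lemma \ref{positive} for $n = 1$. By the last assertion of Theorem \ref{second_th}:
$$x \sim y \; \Leftrightarrow \; M_x \cong M_y \; \Leftrightarrow \; G_x \cong G_y.$$
As $S_\infty$ is isomorphic to a closed subgroup of the universal group, $x \mapsto G_x$ is the required reduction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor_CH}]
Let $x \sim y$ if and only if $x = y$ or $\varphi$ holds. This is a $\bS^2_1$ equivalence relation defined without parameters. Let $x$ and $y$ be the two constant sequences. The proof above shows in ZFC that $G_x \cong G_y$ if and only if $\varphi$ holds.

The sets $R_i$ are now arithmetical. So, by Kleene's normal form for $\Sigma^1_1$ sets, the closed sets $C$ and $K$ in the case $n = 1$ of Lemma \ref{lemma_trees} can be taken to be $\Pi^0_1$. The same then holds for $X$ and $E$ in Lemma \ref{positive}. By compactness, whether a $\Pi^0_1$ subset of the Cantor space meets a basic clopen set is an arithmetical question. Hence the inverse sequences $(G_{x, k})_{k < \omega}$ and $(G_{y, k})_{k < \omega}$ are arithmetically definable.

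Finally, the continuum hypothesis is equivalent to the $\Sigma^2_1$ sentence asserting that $2^\omega$ has a linear order in which every element has countably many predecessors. The existence of a P-point is $\Sigma^2_1$ by its definition.
\end{proof}

\end{document}
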